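\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sAtt}{\mathsf{Att}}
\newcommand{\sMorse}{\mathsf{Morse}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\id}{id}

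\title{Moduli for Lattices of Attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The lattice of attractors is a countable invariant that records the gradient-like part of a dynamical system and discards the recurrent dynamics. We show that this invariant has moduli. On every closed manifold of dimension at least three, and for $2\le r\le\infty$, there is an open set of $C^r$ diffeomorphisms, dense in the $C^0$ topology, in which every isomorphism class of attractor lattices is meager. Open sets of vector fields in which every class is meager exist in dimension at least four. Thus no countable list of lattices describes generic smooth dynamics. The proof uses the Conley form to show that an abstract isomorphism of lattices must respect positions in phase space.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A classical aim of dynamics is to find a meaningful notion of equivalence for which countably many classes account for a generic set of systems. Conjugacy and several of its weakenings were ruled out long ago \cite{Smale,AS,SW,N70,GW}. The obstructions in these examples are properties of individual orbits. Conley's theory \cite{Conley} retains much less: each chain recurrent component is collapsed to a point, and only the way in which the components are ordered and accumulate on one another is kept.

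The algebraic form of this information is the bounded, distributive lattice $\sAtt(f)$ of attractors, whose theory is developed by Kalies, Mischaikow and Vandervorst \cite{KMV1,KMV2,KMV3}. The lattice is countable, its finite sublattices correspond to the Morse representations \cite{KMV3}, and its Priestley space is the ordered space of chain components \cite{KV}. Every finite sublattice can be captured by a combinatorial model \cite{KMV2}, and every attractor continues to nearby systems, cf.\ \cite{DKV}. This makes the lattice a natural candidate for the classical aim. The question is whether the robustness of its finite parts extends to the whole: \emph{is the isomorphism type of $\sAtt(f)$ locally constant on a residual set of systems?}

The answer is positive among Axiom~A systems without cycles, whose lattices are finite. In general the lattice can be infinite on locally generic sets \cite{N74,BD,BS}, and even throughout locally generic families, cf.\ \cite{Berger,MT}. These results do not decide the question, because generic infinite structures are often unique. For example, generic homeomorphisms of the Cantor set have infinitely many attractors and are all conjugate \cite{KR}. Realization theorems for ordered sets of components \cite{Iak,CDF} concern individual systems and do not decide it either. Our main result gives a negative answer, cf.\ Section~\ref{sec:global}.

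\begin{theorem}
\label{main1}
Let $M$ be a closed manifold and let $2\le r\le\infty$.
\begin{enumerate}
\item[(i)] If $\dim M\ge3$, then there is a $C^2$-open and $C^0$-dense set $\cU\subset\Diff^r(M)$ such that, for every lattice $\sL$, the set
\[
\{f\in\cU\mid \sAtt(f)\cong\sL\}
\]
is meager in the $C^r$ topology.
\item[(ii)] If $\dim M\ge4$, then there is a nonempty $C^2$-open set of $C^r$ vector fields on $M$ in which every isomorphism class of attractor lattices is meager.
\end{enumerate}
\end{theorem}

The isomorphisms in Theorem~\ref{main1} are purely algebraic. They need not come from continuation or from a map of phase spaces, and they need not preserve periods or Conley indices. Consequently, every equivalence relation that preserves the lattice of attractors has only meager classes in $\cU$. The variation already occurs along curves.

\begin{theorem}
\label{main2}
For every $g$ in a residual subset of $\cU$ there are a smooth flow $T^v$ on $M$ and a residual subset of an interval $(-v_0,v_0)$ on which $\sAtt(g\circ T^v)$ takes each isomorphism type at most countably often.
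\end{theorem}

One of the questions raised in \cite{KMV3} is which continuous models are compatible with a given finite relation $\cF$. Recall that a relation $\cF$ on the cells $|\xi|$ of a finite grid is an \emph{outer approximation} of $f$ if $f(|\xi|)\subset\Int|\cF(\xi)|$ for all $\xi$. This condition is $C^0$-open, so Theorem~\ref{main1} has the following consequence.

\begin{corollary}
Let $\dim M\ge3$ and $2\le r\le\infty$. If $\cF$ is an outer approximation of some $C^r$ diffeomorphism of $M$, then no countable list of lattices accounts for a residual subset of the $C^r$ diffeomorphisms that $\cF$ approximates.
\end{corollary}

The proof is organized around two invariant spheres $N^-$ and $N^+$, with orbits running from the first to the second. In Section~\ref{sec:link} we use the Conley form to show that the lattice determines which attractors of $N^-$ are connected to which repellers of $N^+$. In Section~\ref{sec:probes} Newhouse's mechanism supplies very small attractors and repellers in these spheres, called \emph{probes}. In Sections~\ref{sec:stations} and~\ref{sec:scattering} the connecting orbits are arranged so that each point of certain windows in one sphere is joined to a curve in the other, and so that distinct points give curves that are at least twice as far apart. Section~\ref{sec:generic} shows that generically there are enough probes on these curves.

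The central step is in Section~\ref{sec:rigid}. Suppose that an isomorphism, which preserves finitely many marked elements, displaces a probe. Then its inverse displaces another probe about twice as far, and repeating the argument gives a contradiction. Hence the marked lattice determines the positions of the probes, and with them the position of one further curve, which we are free to move.

Several ingredients are borrowed. Thick horseshoes and persistent tangencies are due to Newhouse \cite{N70,N79}. The use of wandering intersections of invariant manifolds as an obstruction to stability goes back to Smale \cite{Smale}, and isolated saddles with long invariant manifolds near a wild class appear in \cite{BS}. The correspondence between the spheres is a scattering map in the sense of \cite{DLS}. The alternation between an isomorphism and its inverse is modeled on back-and-forth games \cite{Ehr}, and the role of expansion resembles its role in kneading theory \cite{GW}. The results from smooth dynamics that we use are stated in App.\ \ref{app}.

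Some restriction on the dimension is necessary, since Morse--Smale systems are open and dense among circle diffeomorphisms and among flows on orientable surfaces \cite{Peixoto}. We do not settle the cases of surface diffeomorphisms, three-dimensional flows, or $r=1$. All of our statements concern Baire category and not measure in parameter space.

\section{Linking and the Conley form}
\label{sec:link}

An \emph{attractor} of a continuous map $f$ of a compact metric space is a set $\omega(U)=\bigcap_{n\ge0}f^n(\cl U)$, where $U$ is a \emph{trapping region}, i.e.\ $f(\cl U)\subset\Int U$. The region $U$ can be taken to be a finite union of sets from a countable base, so $\sAtt(f)$ is countable. The lattice does not change if $f$ is restricted to its largest attractor.

In this section $f$ is a homeomorphism of a compact metric space $X$. The repeller dual to $A$ is denoted by $A^*$. The \emph{Conley form} is $A-A'=A\cap A'^*$, and its range $\sMorse(f)$ is a semilattice under intersection. By \cite[Cor.\ 6.3]{KMV3} a lattice isomorphism $\Theta\colon\sAtt(f)\to\sAtt(g)$ induces a semilattice isomorphism
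\begin{equation}
\label{theta}
\theta\colon\sMorse(f)\to\sMorse(g),\qquad \theta(A-A')=\Theta(A)-\Theta(A'),
\end{equation}
which extends $\Theta$. We also use that an attractor in an attractor is an attractor, and dually for repellers, cf.\ \cite{KMV1}.

Fix disjoint attractors $A^0$ and $N^+$, and let $N^-=(A^0\cup N^+)^*$. Denote the attractors of $f|_{N^-}$ by $\sP^-(f)$ and the repellers of $f|_{N^+}$ by $\sP^+(f)$. For $P\in\sP^-(f)$ let $P'$ be its dual repeller in $N^-$. Then $P'$ is a repeller of $f$, and its dual attractor $A_P$ contains $A^0\cup N^+$ and meets $N^-$ in $P$. Therefore
\begin{equation}
\label{types}
\begin{aligned}
\sP^-(f)&=\{A-(A^0\cup N^+)\mid A\in\sAtt(f)\},\\
\sP^+(f)&=\{N^+-A\mid A\in\sAtt(f)\}.
\end{aligned}
\end{equation}

\begin{definition}
Sets $P\in\sP^-(f)$ and $Q\in\sP^+(f)$ are \emph{linked} if there is a point $z$ with $\alpha(z)\subset P$ and $\omega(z)\subset Q$.
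\end{definition}

\begin{lemma}
\label{lem:link}
Let $\Theta\colon\sAtt(f)\to\sAtt(g)$ be an isomorphism with $\Theta(A^0_f)=A^0_g$ and $\Theta(N^+_f)=N^+_g$. Then $\theta$ restricts to bijections $\sP^\pm(f)\to\sP^\pm(g)$, and $P,Q$ are linked if and only if $\theta(P),\theta(Q)$ are linked.
\end{lemma}

\begin{proof}
The first statement follows from \eqref{theta} and \eqref{types}. Since $\theta$ preserves intersections, it suffices to show that $P$ and $Q$ are not linked if and only if some attractor contains $P$ and is disjoint from $Q$.

An attractor that contains $\alpha(z)$ contains $z$ and $\omega(z)$, which gives one implication. For the other, let $B$ be the attractor dual to $Q$ in $N^+$. The chain
\[
A^0\subset A^0\cup B\subset A^0\cup N^+\subset A_P\subset X
\]
gives the Morse representation $A^0<B<Q<P<P'$, where empty sets are omitted. Every orbit outside these sets runs from a higher set to a lower one. If $P$ and $Q$ are not linked, then this remains true for the order $A^0<B<P<Q<P'$. By \cite[Thm.\ 8.5]{KMV3} the union of the unstable sets over a down-set of such an order is an attractor. Thus $A^0\cup B\cup W^u(P)$ is the required attractor.
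\end{proof}

\section{Probes}
\label{sec:probes}

Let $S=\R^2\cup\{\infty\}$ be the sphere. Put $J=[-1.1,1.1]$, $u_\pm(\eta)=(2\eta\pm3)/5$ and $v_\pm(\xi)=(3\xi\pm5)/8$. Let $G$ be the union of the five disjoint rectangles
\begin{gather*}
H_\pm=J\times u_\pm(J),\qquad H_1=J\times[0.05,0.1],\\
H_2=J\times[-0.1,-0.05],\qquad H_3=(100,0)+J^2.
\end{gather*}
Define $\Phi_s$ on $G$ by
\[
\Phi_s(\xi,\eta)=
\begin{cases}
\bigl(v_\pm(\xi),\,u_\pm^{-1}(\eta)\bigr)&\text{on }H_\pm,\\
\bigl(\eta,\,(\eta+0.075)^2-\xi+s\bigr)&\text{on }H_2,
\end{cases}
\]
and by affine bijections $H_1\to H_3\to[0.05,0.1]\times J$ with positive diagonal linear parts. The five branches preserve orientation and have disjoint images. By the disc theorem and isotopy extension \cite[Ch.\ 8]{Hirsch} they extend to a smooth family $\Phi_s$, $|s|\le s_0$, of compactly supported diffeomorphisms of $\R^2$ isotopic to the identity.

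Let $D$ be a union of five disjoint closed rectangles with $G\subset\Int D$. Four of them lie within distance $2$ of the origin. The fifth is the \emph{window} $W=(100,0)+[-2,2]^2$. Points near $W$ are always written in coordinates centered at $(100,0)$. Put $e=(1,1)/\sqrt2$ and $e^\perp=(-1,1)/\sqrt2$.

The branches on $H_\pm$ form a horseshoe, with a fixed point $p=(1,1)$ whose multipliers are $3/8$ and $5/2$. For a diffeomorphism $\Psi$ close to $\Phi_0$ on $G$, the local unstable and stable manifolds of the horseshoe are nearly vertical and nearly horizontal graphs over $[-1.05,1.05]$. We call them \emph{leaves}. They are labeled by backward and forward itineraries in $\{+,-\}$, respectively. Define
\[
X(\Psi)=\{x\in H_3\mid \Psi^{-1}(x)\in H_1\text{ and }\Psi^n(x)\in H_+\cup H_-\text{ for }n\ne-1,0\}.
\]
A point of $X(\Psi)$ is determined by its itinerary and depends continuously on the itinerary and on $\Psi$.

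\begin{lemma}
\label{lem:thick}
There is $0<\kappa<1/20$ such that the following hold whenever $\Psi$ is $\kappa$-close to $\Phi_0$ in $C^2(G)$.
\begin{enumerate}
\item[(i)] Every curve $[-2,2]\to W$ that is $\kappa$-close in $C^1$ to $\tau\mapsto\tau e$ meets $X(\Psi)$.
\item[(ii)] There is an unstable leaf $c$ such that $\Psi(c\cap H_2)$ is tangent to a stable leaf.
\end{enumerate}
\end{lemma}

\begin{proof}
The contractions $v_\pm$ and $u_\pm$ generate symmetric Cantor sets $C_v$ and $C_u$ with convex hull $[-1,1]$ and thicknesses $3/2$ and $2$. We have $X(\Phi_0)=C_v\times C_u$. For $\Phi_0$ the two families of leaves, transported to $W$, cut the diagonal in copies of $C_v$ and $C_u$. The folded unstable leaves and the stable leaves cut the line of tangencies $\xi=-0.075$ in the same two sets. After a small perturbation the product of the thicknesses still exceeds $1$, and neither set lies in a gap of the other. Both claims follow from the gap lemma, cf.\ App.\ \ref{app:thick}.
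\end{proof}

\begin{definition}
A \emph{probe} of $\Psi$ is an attractor $P\subset\Int G$ such that $P\cap W$ contains a hyperbolic periodic saddle. It is a \emph{$\rho$-probe} if $P\cap W$ has diameter less than $\rho$.
\end{definition}

A probe contains the unstable manifold of its saddle. It has arbitrarily small trapping neighborhoods, so it continues to a probe of every $C^1$-close map. The conditions that $P\cap W$ lie in a given open set, or have diameter less than $\rho$, persist.

Let $k\ge3$ be the integer of Proposition~\ref{prop:rescale}.

\begin{proposition}
\label{prop:probe}
If $\kappa$ is small enough, then the following holds. Let $\Psi_s$ be a $C^k$ family of diffeomorphisms of $S$ that is $\kappa$-close to $\Phi_s$ in $C^2(G\times[-s_0,s_0])$. If an open set $V\subset W$ meets $X(\Psi_0)$, then there are arbitrarily small $s$ for which $\Psi_s$ has a probe $P$ with $P\cap W\subset V$.
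\end{proposition}

\begin{proof}
Call a family of graphs $\xi=c(\eta,s)$, with $|\xi|,|\eta|\le1.05$, \emph{vertical} if the first and second derivatives of $c$ are bounded by a fixed small constant. Define \emph{horizontal} families in the same way. For $\Phi_s$, passage through $H_+$, through $H_-$, or through $H_1$ and then $H_3$, multiplies these derivatives and the distance between graphs by at most $3/8$. For small $\kappa$ the corresponding graph transforms of $\Psi_s$ therefore preserve vertical families and contract their $C^0$ distance. In particular the unstable leaves form vertical families. Likewise the stable leaves form horizontal families.

Let $c$ be vertical and $c'$ horizontal. On $H_2$ the height of $\Psi_s(c(\eta,s),\eta)$ above $c'$ is $C^2$-close to $(\eta+0.075)^2+s+\text{const}$. It has a unique, nondegenerate minimum $m(s)$ in $\eta$, and $m'(s)>1/2$. A zero of $m$ is a quadratic tangency that unfolds with nonzero speed.

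Now let $c,c'$ be the leaves given by Lemma~\ref{lem:thick}(ii) at $s=0$, and let $x\in V\cap X(\Psi_0)$. Leaves whose itineraries are eventually $+$ belong to the invariant manifolds of $p$. Let $c_n'$ be such a stable leaf that shares $n$ symbols with $c'$. Take such an unstable leaf that shares $n$ symbols with the past of $\Psi_0^{-1}(x)$. Push it through $H_1$ and $H_3$, then along the next $n$ symbols of $x$, and then along the $n$ most recent symbols of $c$. The result is a vertical family $c_n\subset W^u(p)$.

We have $c_n\to c$ and $c'_n\to c'$ uniformly. Hence the corresponding minima satisfy $m_n(0)\to0$, and they vanish at parameters $s_n\to0$. The orbit of the resulting homoclinic tangency has its closure in $\Int G$ and meets $W$ exactly once. The point of intersection tends to $x$, so it lies in $V$ for large $n$.

Fix such an $n$ and apply Proposition~\ref{prop:rescale}. The limit map $(\xi,\eta)\mapsto(0,1-\eta^2)$ sends $[-1.2,1.2]^2$ into its interior and has a fixed point with multipliers $0$ and $1-\sqrt5$. So, for parameters arbitrarily close to $s_n$, there is a periodic trapping rectangle that contains a hyperbolic saddle. Its orbit lies in $\Int G$ and meets $W$ only in $V$. The attractor that it traps is the required probe.
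\end{proof}

The constant $\kappa$ is fixed from now on.

\section{Stations and channels}
\label{sec:stations}

\subsection{The combinatorial data}
Choose a finite set $C\subset[-8,8]$ such that every point of $[-8,8]$ is at distance less than $\kappa/2$ from $C$. The \emph{stations} are the triples
\[
(i,m,c)\in\Z/4\Z\times\{1,2\}\times C,
\]
where $i$ is called the \emph{level}, together with one further station $b_*$ of level $1$. The \emph{sign} $\eps(a)$ of a station is $-$ on even levels and $+$ on odd levels. Let $R_m$ be the rotation with $\langle R_mx,e^\perp\rangle=x_m$. There are two kinds of \emph{channels} $(a,b)$, each with an affine map $L_{ab}$.
\begin{enumerate}
\item[(i)] For every station $a$ of level $i$ and every $b=(i+1,m,c)$ there is a \emph{measuring channel}, with $L_{ab}x=4R_mx-ce^\perp$.
\item[(ii)] For one fixed station $a_*$ of level $0$ there is the \emph{test channel} $(a_*,b_*)$, with $L_{a_*b_*}x=\kappa x/8$.
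\end{enumerate}
Since there are four levels, $(a,b)$ and $(b,a)$ are never both channels. Let $I=[-1,1]$. Assign disjoint closed intervals $I_{ab}\subset(-1/2,1/2)$ to the channels, with affine parametrizations $t_{ab}\colon[-12,12]\to I_{ab}$.

For each station $a$ take a translate of the configuration of Section~\ref{sec:probes}, with sets $G_a$, $D_a$, $W_a$, and take closed discs $E_a'\subset\Int E_a$. Place the translates and the discs $E_a$ at mutual distances greater than $200$, with the translates of $\Phi_s$ disjointly supported. Let $F$ be a smooth diffeomorphism of $S$, isotopic to the identity, with the following properties. If $\eps(a)=-$, then $F$ equals the translate of $\Phi_0$ at station $a$, and
\begin{equation}
\label{discs}
F^{-1}(E_a)\subset\Int E_a,\qquad F(E'_a)\subset\Int E'_a.
\end{equation}
If $\eps(a)=+$, then the same holds with $F$ and $F^{-1}$ exchanged.

\subsection{Admissible families}
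Let $(\sigma_t)_{t\in I}$ be a $C^1$ family of diffeomorphisms of $S$. Write $\sigma^-_t=\sigma_t$ and $\sigma_t^+=\sigma_t^{-1}$. For a channel $(a,b)$ define, in the coordinates of the two windows,
\[
\gamma_{ab}\colon W_a\times[-12,12]\to S,\qquad \gamma_{ab}(x,\tau)=\sigma^{\eps(a)}_{t_{ab}(\tau)}(x).
\]

\begin{definition}
The family $\sigma$ is \emph{admissible} if it has the following properties.
\begin{description}
\item[\rm(Channels)] Each $\gamma_{ab}$ is at $C^1$ distance less than $\kappa/2$ from $(x,\tau)\mapsto L_{ab}x+\tau e$.
\item[\rm(Separation)] Suppose that $\eps(a)\ne\eps(b)$, $x\in D_a$ and $y=\sigma_t^{\eps(a)}(x)\in D_b$. Then $(a,b)$ or $(b,a)$ is a channel, $t$ is interior to its interval, $x\in W_a$, and $y\in W_b$.
\item[\rm(Detection)] We have $\sigma_t^{\eps(a)}(G_a)\cap E_a=\varnothing$ for all $a$ and $t$. If $x\notin\Int D_a$, then $\sigma_t^{\eps(a)}(x)\in\Int E'_a$ for some $t$.
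\end{description}
\end{definition}

By compactness, admissibility is a $C^1$-open condition.

\begin{lemma}
\label{lem:loop}
There is a smooth admissible family $h_t$ with $\gamma_{ab}(x,\tau)=L_{ab}x+\tau e$ and with $h_t=\id$ for $|t|\ge1/2$, which is contractible as a loop of diffeomorphisms.
\end{lemma}

\begin{proof}
Call the components of $D_a$ \emph{pieces} of sign $\eps(a)$, and call $E_a$ a piece of sign $-\eps(a)$. We regard $h_t^\eps$ as moving the pieces of sign $\eps$ over those of the opposite sign. The family is a concatenation of finitely many contractible loops. We use isotopy extension, together with the fact that the complement of finitely many disjoint closed discs in $S$ is connected.

Consider a channel $(a,b)$. First move $W_a$, avoiding all other pieces and keeping them fixed, to the embedding $x\mapsto L_{ab}x-20e$ near $W_b$. Next let $w$ run once around the boundary of the rectangle
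\[
\{\alpha e+\beta e^\perp\mid |\alpha|\le20,\ 0\le\beta\le20\},
\]
starting at $-20e$ along the side $\beta=0$, and move $W_a$ through the embeddings $L_{ab}+w$. To do this, compose with the time-one map of the vector field $\chi_b\cdot(w+20e)$. Here $\chi_b$ is a cutoff function that equals $1$ within distance $50$ of the center of $W_b$ and vanishes beyond distance $60$. Finally, reverse the first isotopy. This defines a contractible loop $h^{\eps(a)}_t$.

On $L_{ab}(W_a)$ the $e$-coordinate has modulus at most $8$, and the $e^\perp$-coordinate has modulus at most $16$. The window $W_b$ lies in the disc of radius $3$. Hence the only contact between pieces of opposite signs is between $W_a$ and $W_b$, and it occurs only for $w=\tau e$ with $|\tau|<12$. We parametrize this part of the loop by $t_{ab}$.

Now let $a$ be a station and let $x\notin\Int D_a$. If $x$ lies in a piece of sign $-\eps(a)$, shrink that piece within itself until it misses $x$. Then shrink $E_a$ and move it along a path that avoids $G_a$ and the other pieces of sign $-\eps(a)$, until the image of $\Int E_a'$ covers $x$. Then reverse the isotopy. During this loop $h_t^{-\eps(a)}$, every piece of sign $-\eps(a)$ other than $E_a$ stays inside its original position. So (Separation) and the first part of (Detection) hold. The second part of (Detection) holds in a neighborhood of $x$, and by compactness finitely many such loops suffice.
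\end{proof}

For a channel $(a,b)$ define the open set
\[
O_{ab}=\{x\in\Int W_a\mid |\langle L_{ab}x,e^\perp\rangle|<\kappa/2\}.
\]
Observe that $O_{a_*b_*}=\Int W_{a_*}$. If $\sigma$ is admissible and $x\in O_{ab}$, then, after a shift of the parameter by at most $8$, part of the curve $\gamma_{ab}(x,\cdot)$ satisfies the hypothesis of Lemma~\ref{lem:thick}(i).

\begin{lemma}
\label{lem:expand}
Let $\sigma$ be admissible. Each $\gamma_{ab}$ is $5$-Lipschitz in $x$. For all $x\in W_a$ and $x'\in\Int W_a$ there is a measuring channel $(a,b)$ such that $x'\in O_{ab}$ and
\[
|\gamma_{ab}(x,\tau)-\gamma_{ab}(x',\tau')|\ge2|x-x'|\qquad\text{for all }\tau,\tau'.
\]
\end{lemma}

\begin{proof}
The first statement follows from (Channels). Choose $m$ with $|x_m-x'_m|\ge|x-x'|/\sqrt2$, and choose $c\in C$ with $|4x'_m-c|<\kappa/2$. These determine $b$. The vector $\Delta=4R_m(x-x')+(\tau-\tau')e$ satisfies
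\[
|\Delta|\ge|\langle\Delta,e^\perp\rangle|\ge2\sqrt2\,|x-x'|,\qquad
|\tau-\tau'|\le|\Delta|+4|x-x'|.
\]
Hence $|x-x'|+|\tau-\tau'|\le3|\Delta|$. The domain of $\gamma_{ab}$ is convex, so by (Channels) the distance to be estimated is at least $(1-3\kappa)|\Delta|\ge2|x-x'|$.
\end{proof}

\section{Scattering maps}
\label{sec:scattering}

\subsection{The model}
Let $d\ge3$ and $Z=S\times[-7,4]\times\D^{d-3}$, where $\D^{d-3}$ is the closed unit ball. The coordinates are $(z,t,w)$, and $t$ is called the \emph{height}. Denote by $\cE^r$ the space of $C^r$ embeddings $Z\to\Int Z$.

For small $\delta>0$ choose an increasing smooth diffeomorphism $\psi$ of $\R$ whose only fixed points are sinks at $-6$ and $3$ and a source at $-3$, such that
\[
\psi'(3)=\delta,\qquad\psi'(-3)=1/\delta,\qquad 1/2<\psi(-1)<1<\psi(-1/2).
\]
With $h_t$ from Lemma~\ref{lem:loop} define
\[
f_0(z,t,w)=\bigl(F(h_t(z)),\,\psi(t),\,\delta w\bigr).
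\]
For $f$ near $f_0$ put $A^0_f=\omega(\{t\le-4\})$ and $N^+_f=\omega(\{t\ge0\})$. We apply Section~\ref{sec:link} to the restriction of $f$ to $\omega(Z)$. For $f_0$ we have $N^\pm=S\times\{\pm3\}\times\{0\}$.

Fix $\delta$ small. By App.\ \ref{app:nh} there is a $C^2$-open neighborhood $\cN$ of $f_0$ on which the following hold.
\begin{enumerate}
\item[(N1)] The sets $N_f^\pm$ are graphs over $S$. The induced diffeomorphisms $F_f^\pm$ of $S$ depend continuously on $f$ in the $C^2$ topology.
\item[(N2)] The points of $W^u(N_f^-)$ of height $t\in I$ are the points $u_f(x,t)$, $x\in S$. The orbit of $u_f(x,t)$ is backward asymptotic to that of the point of $N^-_f$ over $x$.
\item[(N3)] The orbit of a point $q$ with height in $I$ is forward asymptotic to that of the point of $N_f^+$ over $\pi_f(q)\in S$.
\end{enumerate}
The maps $u_f$ and $\pi_f$ are of class $C^1$ and depend continuously on $f$ in the $C^1$ topology. For $f_0$ they are $u(x,t)=(x,t,0)$ and $\pi(z,t,w)=h_t(z)$. The \emph{scattering maps} of $f$ are
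\[
\sigma^f_t(x)=\pi_f(u_f(x,t)),\qquad t\in I.
\]
The associated channel maps are denoted by $\gamma^f_{ab}$.

Put $\Psi^-_f=F^-_f$ and $\Psi_f^+=(F^+_f)^{-1}$, so that $\sP^\eps(f)$ is identified with $\sAtt(\Psi_f^\eps)$. The set $X_a(f)\subset W_a$ and the \emph{probes of $f$ at $a$} are those of $\Psi^{\eps(a)}_f$ at station $a$. We shrink $\cN$ so that the following hold as well.
\begin{enumerate}
\item[(N4)] The family $\sigma^f$ is admissible, each $\pi_f(\cdot,t,w)$ is a diffeomorphism, Lemma~\ref{lem:thick} applies at every station, and the inclusions \eqref{discs} and their counterparts persist for $F_f^\pm$.
\item[(N5)] The map $f$ sends $\{t\le-1\}$ into $\{t<1\}$, $\{t\ge-1\}$ into $\{t>1/2\}$, and $\{t\ge-1/2\}$ into $\{t>1\}$.
\end{enumerate}
By (N4) the disc $E_a$ traps an attractor $Y_a^f$ of $\Psi_f^{-\eps(a)}$, and $E'_a\subset Y^f_a\subset E_a$.

\begin{lemma}
\label{lem:scatter}
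Let $f\in\cN$. Sets $P\in\sP^\eps(f)$ and $Q\in\sP^{-\eps}(f)$ are linked if and only if $(\sigma^f_t)^\eps(P)\cap Q\neq\varnothing$ for some $t\in I$. In particular, for $P\in\sP^{\eps(a)}(f)$,
\[
P\subset G_a\ \Longrightarrow\ P\text{ is not linked with }Y^f_a\ \Longrightarrow\ P\subset\Int D_a.
\]
\end{lemma}

\begin{proof}
We may assume that $\eps=-$. By (N5) every orbit from $N^-_f$ to $N^+_f$ contains a point $u_f(x,t)$ with $t\in I$. Its limit sets are $\alpha(x)\subset N^-_f$ and $\omega(y)\subset N_f^+$, where $y=\sigma^f_t(x)$. Since $P$ is an attractor, $\alpha(x)\subset P$ if and only if $x\in P$. Dually, $\omega(y)\subset Q$ if and only if $y\in Q$. The last statement follows from (Detection).
\end{proof}

\subsection{Slides}
A \emph{slide} is a smooth diffeomorphism $T(z,t,w)=(T_t(z),t,w)$ of $Z$ with $T_t=\id$ for $|t|\ge1/2$. If $f$ and $fT=f\circ T$ belong to $\cN$, then (N5) implies that
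\begin{equation}
\label{slide}
\Psi^\pm_{fT}=\Psi^\pm_f,\qquad\sigma_t^{fT}(x)=\pi_f\bigl(T(u_f(x,t))\bigr).
\end{equation}
Thus a slide changes the connections without changing the dynamics in the spheres.

Let $\beta$ be a cutoff function that equals $1$ on $I_{a_*b_*}$ and is supported in $(-1/2,1/2)$, away from the other intervals $I_{ab}$. Define a flow of slides by
\[
T^v_t=h_t^{-1}\circ\exp\bigl(v\beta(t)\chi_{b_*}e^\perp\bigr)\circ h_t,
\]
where $\exp$ denotes the time-one map. For $f=f_0$, $x\in W_{a_*}$ and $|v|\le1$ we have
\[
\pi_f\bigl(T^v(u_f(x,t_{a_*b_*}(\tau)))\bigr)=L_{a_*b_*}x+\tau e+ve^\perp .
\]
For $f$ near $f_0$ the left side is $C^1$-close to the right side. After shrinking $\cN$ we may therefore assume the following.
\begin{enumerate}
\item[(N6)] For $f\in\cN$ and $x\in W_{a_*}$ the left side is injective in $(\tau,v)\in[-12,12]\times[-1,1]$.
\end{enumerate}

One further condition is needed. For a station $a$ let $F_s$ be obtained from $F$ by replacing $\Phi_0$ with $\Phi_s$ at $a$, and put $K^a_s=(F^{-1}F_s)\times\id\times\id$. The map $f_0K_s^a$ induces $F_s$ on both spheres. By persistence with parameters, cf.\ App.\ \ref{app:nh}, we may assume the following.
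\begin{enumerate}
\item[(N7)] For smooth $f\in\cN$ the family $\Psi^{\eps(a)}_{fK^a_s}$ satisfies the hypotheses of Proposition~\ref{prop:probe} at station $a$.
\end{enumerate}
Fix $2\le r\le\infty$, and give $\cN^r=\cN\cap\cE^r$ the $C^r$ topology. It is a Baire space.

\begin{lemma}
\label{lem:steer}
Let $\cV\subset\cN^r$ be a neighborhood of $f$, and let $\eps=\pm$, $x\in S$ and $|t_0|<1/2$. For every $y$ sufficiently close to $y_0=(\sigma^f_{t_0})^\eps(x)$ and every line $\ell\subset T_yS$ there is a slide $T$ with $fT\in\cV$ such that the curve $t\mapsto(\sigma_t^{fT})^\eps(x)$ passes through $y$ at $t_0$ with velocity not in $\ell$.
\end{lemma}

\begin{proof}
Let $(x^-,x^+)$ be $(x,y)$ if $\eps=-$ and $(y,x)$ if $\eps=+$. Write $u_f(x^-,t_0)=(z,t_0,w)$. By (N4) we have $x^+=\pi_f(z',t_0,w)$, where the distance from $z$ to $z'$ tends to zero as $y\to y_0$. Choose a slide, $C^\infty$-close to the identity, with $T_{t_0}(z)=z'$. Then $\sigma^{fT}_{t_0}(x^-)=x^+$ by \eqref{slide}.

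Keeping $T_{t_0}$ fixed, we can add any small vector $\zeta$ to $\partial_tT_t(z)$ at $t_0$. This adds $D_z\pi_f\,\zeta$ to $\partial_t\sigma^{fT}_t(x^-)$. The velocity in question is $\partial_t\sigma_t$ if $\eps=-$ and $-(D\sigma_{t_0})^{-1}\partial_t\sigma_t$ if $\eps=+$. In both cases it ranges over an open set, so it can be chosen outside $\ell$.
\end{proof}

\section{Generic linking}
\label{sec:generic}

An abstract isomorphism may take a probe to an attractor about which little is known. For this reason property (L) below concerns arbitrary elements of $\sP^\pm(f)$.

\begin{proposition}
\label{prop:generic}
There is a residual set $\cG\subset\cN^r$ whose elements $f$ have the following properties.
\begin{enumerate}
\item[(P)] If an open set $V\subset W_b$ meets $X_b(f)$, then there is a probe $Q$ at $b$ with $Q\cap W_b\subset V$.
\item[(L)] Let $(a,b)$ be a channel, $P\in\sP^{\eps(a)}(f)$ and $\rho>0$. If an open set $O\subset O_{ab}$ meets $P$, then there are a $\rho$-probe $Q$ at $b$, a point $x\in P\cap O$, and $\tau$ such that $\gamma^f_{ab}(x,\tau)\in Q\cap W_b$.
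\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to consider $V$ and $O$ from a countable base, and $\rho=1/n$.

Let $\cW$ be the open set of maps that have a probe $Q$ at $b$ with $Q\cap W_b\subset V$. Suppose that $V$ meets $X_b(f)$. The same is true for smooth maps near $f$, and so (N7) and Proposition~\ref{prop:probe} give $f\in\cl\cW$. Hence (P) holds outside the countably many nowhere dense sets $\partial\cW$.

Let $U\subset S$ be a finite union of basic sets and let $\eps=\pm$. On the open set of $f$ for which $U$ is a trapping region of $\Psi^\eps_f$, the trapped attractor $P_f(U)$ depends upper semicontinuously on $f$. It is therefore continuous in the Hausdorff metric at a residual set of points. Let $\cG_0$ be the residual set of maps that satisfy (P) and are points of continuity of each $P_\bullet(U)$ that is defined there.

Fix $(a,b)$, $U$, $O$ and $\rho$, with $\eps=\eps(a)$. Let $\cW'$ be the interior of the set of $f$ for which $P_f(U)$ is defined and satisfies the conclusion of (L). We claim that $f\in\cl\cW'$ whenever $f\in\cG_0$ and there is a point $x\in P_f(U)\cap O$. Given the claim, we obtain $\cG$ by removing the countably many sets $\partial\cW'$ from $\cG_0$.

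Let $\cV$ be a neighborhood of $f$. By Lemma~\ref{lem:thick}(i) the curve $\gamma^f_{ab}(x,\cdot)$ meets $X_b(f)$ at a point $y_0$, for a parameter $|\tau_0|\le10$. By (P) there is a $\rho$-probe $Q$ at $b$ whose saddle $y$ is as close to $y_0$ as we wish. By Lemma~\ref{lem:steer} there is a slide $T$ with $fT\in\cV$ such that $\gamma^{fT}_{ab}(x,\cdot)$ crosses the local unstable manifold of $y$ for $\Psi_f^{\eps(b)}$ transversally.

By \eqref{slide} the set $Q$ is also a probe of $fT$, and $P_{gT}(U)=P_g(U)$ for $g$ near $f$. Hence $P_\bullet(U)$ is continuous at $fT$. For every $g$ near $fT$ there is thus a point $x_g\in P_g(U)\cap O$ near $x$. The probe $Q$, the local unstable manifold that it contains, and the transverse intersection with $\gamma_{ab}^g(x_g,\cdot)$ all persist. Therefore $fT\in\cW'$, which proves the claim.
\end{proof}

\section{Rigidity of marked lattices}
\label{sec:rigid}

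\begin{definition}
For $f,g\in\cN$ an isomorphism $\Theta\colon\sAtt(f)\to\sAtt(g)$ is \emph{marked} if $\Theta(A^0_f)=A_g^0$, $\Theta(N^+_f)=N^+_g$, and $\theta(Y^f_a)=Y^g_a$ for all stations $a$.
\end{definition}

Write $\gamma_*=\gamma_{a_*b_*}$, and define continuous functions on $\cN\times\cN$ by
\begin{align*}
d_0(f,g)&=\max_{(a,b)\text{ measuring}}\ \max_{x,\tau}\ |\gamma^f_{ab}(x,\tau)-\gamma^g_{ab}(x,\tau)|,\\
d_*(f,g)&=\min_{x,\tau,\tau'}\ |\gamma_*^f(x,\tau)-\gamma_*^g(x,\tau')|.
\end{align*}

\begin{theorem}
\label{thm:rigid}
If $f,g\in\cG$ and there is a marked isomorphism $\sAtt(f)\to\sAtt(g)$, then $d_*(f,g)\le6\,d_0(f,g)$.
\end{theorem}

The proof rests on the following lemma, in which we assume the hypotheses of the theorem. By Lemmas~\ref{lem:link} and~\ref{lem:scatter},
\begin{equation}
\label{confine}
\theta(P)\subset\Int D_a\qquad\text{for every probe $P$ of $f$ at $a$},
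\end{equation}
and the same holds for $\theta^{-1}$ and the probes of $g$.

\begin{lemma}
\label{lem:game}
Let $P$ be a $\rho$-probe of $f$ at $a$. Then
\[
|x-x'|\le d_0(f,g)+10\rho\qquad\text{for all }x\in P\cap W_a\text{ and }x'\in\theta(P)\cap W_a.
\]
\end{lemma}

\begin{proof}
Put $\lambda=d_0(f,g)+10\rho$. Let $\mu$ be the supremum of $|x-x'|$ over all $(a,P,x,x')$ as in the statement, and over all such data with $(f,g,\theta)$ replaced by $(g,f,\theta^{-1})$. The windows are bounded, so $\mu<\infty$.

Consider data $(a,P,x,x')$ for $\theta$. By \eqref{confine} we have $x'\in\Int W_a$. Let $(a,b)$ be the measuring channel that Lemma~\ref{lem:expand} provides for $x$, $x'$ and $\sigma^f$. Apply (L) to $g$, to $\theta(P)$, and to a small neighborhood of $x'$. We obtain a $\rho$-probe $Q'$ of $g$ at $b$ and a point
\[
y'=\gamma^g_{ab}(x'_1,\tau')\in Q'\cap W_b,\qquad x_1'\in\theta(P),\quad|x_1'-x'|<\rho.
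\]
Thus $\theta(P)$ and $Q'$ are linked. By Lemma~\ref{lem:link}, so are $P$ and $Q=\theta^{-1}(Q')$.

We have $P\subset D_a$, and $Q\subset D_b$ by \eqref{confine}. Lemma~\ref{lem:scatter} and (Separation) therefore give a point
\[
y=\gamma^f_{ab}(x_1,\tau)\in Q\cap W_b,\qquad x_1\in P\cap W_a.
\]
Since $P$ is a $\rho$-probe, $|x_1-x|<\rho$. By Lemma~\ref{lem:expand},
\[
|y-y'|\ge|\gamma^f_{ab}(x,\tau)-\gamma^f_{ab}(x',\tau')|-10\rho-d_0(f,g)\ge2|x-x'|-\lambda.
\]
Now $(b,Q',y',y)$ are data for $\theta^{-1}$, and hence $\mu\ge2|x-x'|-\lambda$. The same argument applies with the roles of $f$ and $g$ exchanged. Taking the supremum gives $\mu\ge2\mu-\lambda$, i.e.\ $\mu\le\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let $\rho>0$. By (P) there is a $\rho$-probe $P$ of $f$ at $a_*$. It meets $O_{a_*b_*}=\Int W_{a_*}$. By (L) there is a $\rho$-probe $Q$ of $f$ at $b_*$ with
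\[
y=\gamma^f_*(x,\tau)\in Q\cap W_{b_*},\qquad x\in P\cap W_{a_*}.
\]
The sets $\theta(P)$ and $\theta(Q)$ are linked. By \eqref{confine} and (Separation) there is a point
\[
y'=\gamma^g_*(x',\tau')\in\theta(Q)\cap W_{b_*},\qquad x'\in\theta(P)\cap W_{a_*}.
\]
Lemma~\ref{lem:game}, applied to $P$ and to $Q$, yields
\[
|\gamma^f_*(x,\tau)-\gamma^g_*(x,\tau')|\le|y-y'|+5|x-x'|\le6\bigl(d_0(f,g)+10\rho\bigr).
\]
Letting $\rho\to0$ completes the proof.
\end{proof}

The flow $T^v$ moves the test channel and no measuring channel. By \eqref{slide} and (N6),
\begin{equation}
\label{flow}
d_0(fT^v,fT^{v'})=0<d_*(fT^v,fT^{v'})
\end{equation}
for every $f\in\cN$ and all sufficiently small $v\ne v'$.

\begin{corollary}
\label{cor:local}
For a countable lattice $\sL$, let $\cG_\sL$ be the set of $f\in\cG$ such that $\sAtt(f)$ is isomorphic to a principal ideal of $\sL$. Then $\cG_\sL$ is a countable union of marked isomorphism classes, and it is meager in $\cN^r$.
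\end{corollary}

\begin{proof}
For $f\in\cG_\sL$ choose such an isomorphism, and write each $Y^f_a$ as a value $A_a-A_a'$ of the Conley form. Record the images in $\sL$ of $\omega(Z)$, $A^0_f$, $N_f^+$, and of all $A_a,A_a'$. There are countably many possible records, and two maps with the same record admit a marked isomorphism.

Suppose that a marked isomorphism class in $\cG$ is dense in a nonempty open set $\cV$. By Theorem~\ref{thm:rigid} and continuity, $d_*\le6d_0$ on $\cV\times\cV$. This contradicts \eqref{flow}, so each class is nowhere dense.
\end{proof}

\section{Diffeomorphisms and flows}
\label{sec:global}

Regard $S\times[-7,4]$ as a spherical shell in $\R^3$, so that $Z$ lies in the interior of a closed ball $B\subset\R^d$. Since $F$ is isotopic to the identity and the loop $h_t$ is contractible, $f_0$ is isotopic to the inclusion of $Z$. It therefore extends to a diffeomorphism $\hat f_0$ of $B$ that is isotopic to the identity with support in $\Int B$.

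\begin{proof}[Proof of Theorem~\ref{main1}(i)]
Let $d=\dim M$. Every diffeomorphism is a $C^0$ limit of smooth diffeomorphisms that have a periodic point, as one sees by closing a recurrent orbit. Let $\varphi$ be such a map, with a point $q$ of least period $n$. Let $U$ be an arbitrarily small open ball around $q$ whose first $n$ iterates are disjoint.

Choose disjoint closed balls $B_1,B_2$ in the component of $q$ in $U\cap\varphi^{-n}(U)$, and identify $B_1$ with $B$. Choose diffeomorphisms $g_1\colon B_1\to B_2$ and $g_2\colon B_2\to B_1$ that act on the orientation of $U$ as $\varphi^n$ does at $q$, with $g_2g_1=\hat f_0$. By the disc theorem there is a diffeomorphism $K$, supported in $U$, with $K\varphi^n=g_i$ on $B_i$. Then $g_0=K\varphi$ is $C^0$-close to $\varphi$, the balls $g_0^j(B)$ for $0\le j<2n$ are disjoint, and $g_0^{2n}=\hat f_0$ on $B$.

On a small $C^2$-open neighborhood $\cU_0\subset\Diff^r(M)$ of $g_0$ the return map
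\[
R\colon\cU_0\to\cN^r,\qquad R(g)=g^{2n}|_Z,
\]
is defined and continuous. It is also open. Indeed, if $f$ is close to $R(g)$, then $g^{-2n}f$ extends to a diffeomorphism $K'$ that is supported in $B$ and close to the identity, and $R(gK')=f$. Hence preimages of meager sets under $R$ are meager.

The map $A\mapsto\bigcup_{0\le j<2n}g^j(A)$ identifies $\sAtt(R(g))$ with a principal ideal of $\sAtt(g)$. Only countable lattices $\sL$ can occur, and
\[
\{g\in\cU_0\mid\sAtt(g)\cong\sL\}\subset R^{-1}\bigl(\cG_\sL\cup(\cN^r\smallsetminus\cG)\bigr).
\]
This set is meager by Corollary~\ref{cor:local}. Let $\cU$ be the union of all the sets $\cU_0$. It is $C^2$-open and $C^0$-dense, and countably many of the $\cU_0$ cover it, which proves the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
It suffices to work in one set $\cU_0$. Extend $T^v$ to a smooth flow on $M$ supported in $B$, so that $R(gT^v)=R(g)T^v$. For each $v$ the map $g\mapsto gT^v$ is a homeomorphism of $\Diff^r(M)$. By the Kuratowski--Ulam theorem, for generic $g\in\cU_0$ the set of $v$ with $R(gT^v)\in\cG$ is residual near $0$. By Theorem~\ref{thm:rigid} and \eqref{flow}, distinct small parameters in this set give distinct marked classes. By Corollary~\ref{cor:local} only countably many of them satisfy $\sAtt(gT^v)\cong\sL$ for a given $\sL$.
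\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}(ii)]
Let $d=\dim M-1$ and embed $S^1\times B$ in $M$. Suspending the isotopy from the identity to $\hat f_0$ gives a smooth vector field on $M$ whose first return map on $Z$ is $f_0$. On a $C^2$-open neighborhood of this field the first return map defines a continuous map $R$ into $\cN^r$. Saturation by the flow identifies $\sAtt(R(\xi))$ with a principal ideal in the lattice of attractors of the vector field $\xi$.

It remains to show that $R^{-1}(\cW)$ is dense whenever $\cW\subset\cN^r$ is open and dense. Let $\xi$ be smooth, and choose a smooth $f\in\cW$ close to $R(\xi)$. As above, $f$ is obtained by composing the return map of $\xi$ with a smooth diffeomorphism $K'$ of the section that is $C^r$-close to the identity. In a flow box of $\xi$ just after the section, suspend the straight-line isotopy from the identity to $K'$, made stationary near its ends. The resulting field is $C^r$-close to $\xi$ and has return map $f$. Hence preimages of meager sets are meager, and Corollary~\ref{cor:local} applies.
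\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} R. Abraham and S. Smale. Nongenericity of $\Omega$-stability. \emph{Proc. Sympos. Pure Math.}, 14:5--8, 1970.

\bibitem{Berger} P. Berger. Generic family with robustly infinitely many sinks. \emph{Invent. Math.}, 205:121--172, 2016.

\bibitem{BD} C. Bonatti and L.J. D\'iaz. On maximal transitive sets of generic diffeomorphisms. \emph{Publ. Math. IH\'ES}, 96:171--197, 2003.

\bibitem{BS} C. Bonatti and K. Shinohara. Volume hyperbolicity and wildness. arXiv:1505.07901.

\bibitem{CDF} P. Cintioli, A. Della Corte, and M. Farotti. On linearly ordered sets of chain components. arXiv:2507.21798.

\bibitem{Conley} C. Conley. \emph{Isolated Invariant Sets and the Morse Index}. CBMS Regional Conf. Ser. in Math. 38, AMS, 1978.

\bibitem{DLS} A. Delshams, R. de la Llave, and T.M. Seara. Geometric properties of the scattering map of a normally hyperbolic invariant manifold. \emph{Adv. Math.}, 217:1096--1153, 2008.

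\bibitem{DKV} K.A. Dowling, W.D. Kalies, and R.C.A.M. Vandervorst. Continuation sheaves in dynamics: sheaf cohomology and bifurcation. arXiv:2102.02198.

\bibitem{Ehr} A. Ehrenfeucht. An application of games to the completeness problem for formalized theories. \emph{Fund. Math.}, 49:129--141, 1961.

\bibitem{Fen} N. Fenichel. Asymptotic stability with rate conditions, II. \emph{Indiana Univ. Math. J.}, 26:81--93, 1977.

\bibitem{GST} S.V. Gonchenko, L.P. Shilnikov, and D.V. Turaev. On dynamical properties of multidimensional diffeomorphisms from Newhouse regions: I. \emph{Nonlinearity}, 21:923--972, 2008.

\bibitem{GW} J. Guckenheimer and R.F. Williams. Structural stability of Lorenz attractors. \emph{Publ. Math. IH\'ES}, 50:59--72, 1979.

\bibitem{Hirsch} M.W. Hirsch. \emph{Differential Topology}. Springer, 1976.

\bibitem{HPS} M.W. Hirsch, C.C. Pugh, and M. Shub. \emph{Invariant Manifolds}. Lecture Notes in Math. 583, Springer, 1977.

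\bibitem{Iak} I. Iakovoglou. On the realisability of Smale orders. arXiv:2004.01222.

\bibitem{KMV1} W.D. Kalies, K. Mischaikow, and R.C.A.M. Vandervorst. Lattice structures for attractors I. \emph{J. Comput. Dyn.}, 1:307--338, 2014.

\bibitem{KMV2} W.D. Kalies, K. Mischaikow, and R.C.A.M. Vandervorst. Lattice structures for attractors II. \emph{Found. Comput. Math.}, 16:1151--1191, 2016.

\bibitem{KMV3} W.D. Kalies, K. Mischaikow, and R.C.A.M. Vandervorst. Lattice structures for attractors III. arXiv:1911.09382.

\bibitem{KV} W.D. Kalies and R.C.A.M. Vandervorst. Priestley duality and representations of recurrent dynamics. arXiv:2407.14359.

\bibitem{KR} A.S. Kechris and C. Rosendal. Turbulence, amalgamation, and generic automorphisms of homogeneous structures. \emph{Proc. London Math. Soc.}, 94:302--350, 2007.

\bibitem{MT} D. Mints and D. Turaev. High order tangencies, paratangencies, and universal dynamics. arXiv:2611.29561.

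\bibitem{N70} S. Newhouse. Nondensity of Axiom A(a) on $S^2$. \emph{Proc. Sympos. Pure Math.}, 14:191--202, 1970.

\bibitem{N74} S. Newhouse. Diffeomorphisms with infinitely many sinks. \emph{Topology}, 13:9--18, 1974.

\bibitem{N79} S. Newhouse. The abundance of wild hyperbolic sets and non-smooth stable sets for diffeomorphisms. \emph{Publ. Math. IH\'ES}, 50:101--151, 1979.

\bibitem{PT} J. Palis and F. Takens. \emph{Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations}. Cambridge University Press, 1993.

\bibitem{Peixoto} M.M. Peixoto. Structural stability on two-dimensional manifolds. \emph{Topology}, 1:101--120, 1962.

\bibitem{SW} M. Shub and R.F. Williams. Future stability is not generic. \emph{Proc. Amer. Math. Soc.}, 22:483--484, 1969.

\bibitem{Smale} S. Smale. Structurally stable systems are not dense. \emph{Amer. J. Math.}, 88:491--496, 1966.

\end{thebibliography}

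\appendix

\section{Smooth dynamics}
\label{app}

This appendix states the known results that are used above.

\subsection{Thick horseshoes}
\label{app:thick}
A \emph{gap} of a Cantor set in $\R$ is a component of its complement. The \emph{bridge} at an endpoint of a bounded gap is the interval that extends from that endpoint, away from the gap, to the first gap that is at least as long. The \emph{thickness} is the infimum of the ratios of bridge length to gap length. Newhouse's gap lemma states that two Cantor sets whose thicknesses have product greater than $1$ intersect, unless one of them lies in a gap of the other, cf.\ \cite{N79} and \cite[Sect.\ 4.2]{PT}.

For a horseshoe of a $C^2$ surface diffeomorphism, the local stable and unstable laminations extend to foliations with $C^1$ tangent fields. These fields, and the thicknesses of the associated Cantor sets, vary continuously under $C^2$ perturbations, cf.\ \cite{N79} and \cite[Sect.\ 4.3, Sect.\ 6.1, App.\ 1]{PT}. Near an affine horseshoe, a curve of quadratic tangencies therefore varies continuously in $C^1$. The holonomies onto it, or onto a transversal $C^1$-close to a fixed line, are $C^1$-close to affine maps, and so they change thickness by a factor close to $1$.

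\subsection{Homoclinic tangencies}
The following is a special case of the rescaling lemma for a dissipative saddle in \cite{GST}, cf.\ also \cite[Sect.\ 3.4]{PT}.

\begin{proposition}
\label{prop:rescale}
There is an integer $k\ge3$ with the following property. Let $\Psi_s$ be a $C^k$ family of surface diffeomorphisms with a fixed saddle whose multipliers are close to $3/8$ and $5/2$. Suppose that at $s_*$ the saddle has a quadratic homoclinic tangency that unfolds with nonzero speed. Then there are parameters $s_j\to s_*$, rectangles $\Delta_j$ shrinking to a point of the orbit of tangency, and integers $n_j$ such that:
\begin{enumerate}
\item[(i)] the first $n_j$ iterates of $\Delta_j$ under $\Psi_{s_j}$ follow the homoclinic orbit once, and their union converges to the closure of that orbit;
\item[(ii)] in suitable coordinates $\Delta_j=[-1.2,1.2]^2$, and $\Psi_{s_j}^{n_j}|_{\Delta_j}$ converges in $C^1$ to $(\xi,\eta)\mapsto(0,1-\eta^2)$.
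\end{enumerate}
\end{proposition}

\subsection{Normal hyperbolicity}
\label{app:nh}
A compact invariant manifold is \emph{$k$-normally hyperbolic} if the normal rates dominate the powers of the tangential rates up to order $k$. By \cite[Thm.\ 4.1]{HPS} such a manifold is locally maximal, and it persists under $C^1$ perturbations as a $k$-normally hyperbolic manifold. For $j\le k$, the manifold and its local unstable manifold are of class $C^j$ when the map is, and they depend continuously on the map in the $C^j$ topology.

For small $\delta$ this applies to the spheres $N^\pm$ of $f_0$ and gives (N1). For (N7), put $s=s_0\sin\vartheta$ and apply the same theorem to the map $(q,\vartheta)\mapsto(fK^a_s(q),\vartheta)$ near $N^\pm\times S^1$.

The smoothness of asymptotic phases is due to Fenichel \cite{Fen}. We include the estimate that gives their continuous dependence on the map.

\begin{lemma}
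\label{lem:phase}
Let $g=(g_1,g_2)$ be a $C^2$ map of $S\times\{|y|\le y_0\}$ with $g(z,0)=(H(z),0)$, where $H$ is a diffeomorphism, and with $\|\partial_yg_2\|\le2\delta$. Suppose that $\Lambda\ge2$ bounds $\|Dg\|$ and $\|DH^{-1}\|$, and that $3\delta\Lambda^4<1$. Write $g^n=(z_n,y_n)$. Then $\pi=\lim H^{-n}\circ z_n$ exists in $C^1$, uniformly over $C^2$-bounded sets of such maps. The orbits of $q$ and $(\pi(q),0)$ are forward asymptotic.
\end{lemma}

\begin{proof}
We have $|y_n|\le C(2\delta)^n$, $\|Dz_n\|\le\Lambda^n$, and $\|\partial_zg_2\|\le C|y|$. Thus
\[
\|Dy_{n+1}\|\le2\delta\|Dy_n\|+C(2\delta\Lambda)^n,
\]
and so $\|Dy_n\|\le C(3\delta\Lambda)^n$. Regard $S$ as a subset of $\R^3$. The map $H^{-1}g_1(z,y)-z$ and its $z$-derivative are $O(|y|)$. Hence $H^{-1}z_{n+1}-z_n$ has $C^1$ norm at most $C(3\delta\Lambda)^n$. Since $\|H^{-n}\|_{C^2}\le C\Lambda^{2n}$, consecutive terms of the sequence $H^{-n}z_n$ differ in $C^1$ by at most $C(3\delta\Lambda^4)^n$. The last statement follows from $\pi g=H\pi$ and $\pi(z,0)=z$.
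\end{proof}

Straighten $N_f^\pm$ by $C^2$ coordinates that depend continuously on $f$. Lemma~\ref{lem:phase} then applies, with $\Lambda$ independent of $\delta$, to $f$ near $N_f^+$ and to $f^{-1}$ on the local unstable manifold of $N^-_f$. Each phase is a uniform $C^1$ limit of maps that depend continuously on $f$. A bounded number of iterates extends the phases to heights in $I$. The first phase is $\pi_f$. The second, paired with the height, is $C^1$-close to $(z,t,0)\mapsto(z,t)$, and its inverse is $u_f$. This gives (N2) and (N3).

\end{document}
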